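\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{eucal}

\newtheorem*{Thm}{Theorem}
\newtheorem*{Cor}{Corollary}
\newtheorem*{Lem1}{Lemma 1}
\newtheorem*{Lem2}{Lemma 2}

\DeclareMathOperator{\qv}{Qvar}
\newcommand{\Wr}{\mathbin{\mathrm{Wr}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title[On quasivarieties of groups and wreath products]
{On quasivarieties of groups and wreath products of Burnside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E10, 20E22, 20F05, 20F50}

\begin{abstract}
We give a short proof of Ivanov's theorem that, for large odd $n$, a class of
groups whose subgroups of exponent $n$ are locally finite generates a
quasivariety which omits some finitely generated group of exponent $n^3$. The
graded diagram machinery behind the original proof is replaced by a direct
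computation in a wreath product of three copies of a free Burnside group. We
quote only the Novikov--Adian theorem and the solution of the restricted
Burnside problem for odd exponents.
\end{abstract}
\maketitle

Given group words $U_1, \dots, U_k, V$, one says that a group satisfies the
{\em quasiidentity}
$$
(U_1 = 1 \wedge \dots \wedge U_k = 1) \Rightarrow V = 1
$$
if every assignment of its elements to the letters that makes
$U_1, \dots, U_k$ trivial also makes $V$ trivial. The {\em quasivariety}
$\qv\K$ generated by a class $\K$ consists of the groups that satisfy all
quasiidentities common to the members of $\K$. As usual in this subject, a
group has {\em exponent} $n$ if it satisfies the identity $x^n = 1$, and
$B(m,n)$ is the free group of rank $m$ in the variety of such groups.

Ivanov \cite{I02c} observed that the groups over which all nonsingular
equations are solvable form a quasivariety. It contains the class $\F$ of
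finite groups \cite{GR62} and the class $\LL$ of locally indicable groups
\cite{H81}. Thus the Kervaire--Laudenbach conjecture would follow if
$\qv(\F \cup \LL)$ contained every group, and Klyachko asked whether $\qv\F$
contains at least the periodic groups. Ivanov showed that neither is the case
by proving the following for odd $n > 2^{16}$.

\begin{Thm}
Let $n \ge 665$ be odd, and let $\K$ be a class of groups in each of which all
finitely generated subgroups of exponent $n$ are finite. Then some infinite
finitely generated group $G$ of exponent $n^3$ does not belong to $\qv\K$.
\end{Thm}

Locally indicable groups are torsion-free, so the Theorem applies to
$\K = \F \cup \LL$.

\begin{Cor}
There is a finitely generated periodic group outside $\qv(\F \cup \LL)$.
\end{Cor}

The proof in \cite{I02c} rests on two lemmas from \cite{I02a}. The first says
that a certain finite set of relations forces a subgroup
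$\langle a_1, \dots, a_m \rangle$ to have exponent $n$. The second says that
these relations can be satisfied in a group of exponent $n^3$ with that
subgroup isomorphic to $B(m,n)$. The difficulty lies in the second lemma. Its
proof imposes the identity $x^{n^3} = 1$ on an HNN-extension and, to do so,
reworks the inductive theory of graded diagrams in the 308-page article
\cite{I94}. For odd $n > 2^{48}$ and other relations, the same machinery lowers
the exponent $n^3$ to $n$ \cite{I02b}. The recent preprints \cite{OA26a},
\cite{OA26b} announce an infinite finitely presented periodic group (no bound
on the exponent is asserted) and the solvability of nonsingular equations over
all groups. None of these results is used below.

We change the relations so that they can be satisfied, by explicit formulas, in
a wreath product whose exponent is visibly $n^3$. Both lemmas then have short
elementary proofs. Relations (\ref{r1}) below, and the device of splitting a
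commuting factor off an $n$th power, are taken from \cite[Lemma A]{I02a}. What
is new is that the stable letter of Ivanov's HNN-extension is replaced by a
piecewise translation along an infinite ray in a Cayley graph. This is an
instance of the Hilbert hotel, or Eilenberg swindle; rays are used in a similar
way in uniformly finite homology \cite{BW92}.

We quote two classical facts, on which the original proof also depends.

\begin{enumerate}
\item[(NA)] {\em The group $B(2,n)$ is infinite for odd $n \ge 665$.} This is
the Novikov--Adian theorem \cite{Ad75}.

\item[(RB)] {\em For given $m$ and odd $n$, the orders of finite $m$-generator
groups of exponent $n$ are bounded.} This is the Kostrikin--Zelmanov theorem
\cite{K59}, \cite{Z91}, combined with the Hall--Higman reduction for solvable
groups \cite{HH56} and the Feit--Thompson theorem \cite{FT63}.
\end{enumerate}
\medskip

{\em Proof of Theorem.} \ Let $I = \{1, \dots, m\}$; the case $m = 2$ will
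suffice. Take the alphabet
$$
\U = \{ a_i, \, b_{ij}, \, c_j, \, u_{ij}, \, x_i, \, y_j \; | \; i, j \in I \}
$$
and write $v_{ij}$ for the word $y_j^{-1} u_{ij} y_j$. Our relations are as
follows, where $i, j, k, l \in I$ and $l \ne j$.
\begin{gather}
c_j^n = 1, \qquad x_i c_j x_i^{-1} = c_j b_{ij} u_{ij}, \qquad
[x_k, b_{ij} u_{ij}] = 1, \label{r1} \\
[b_{ij}, u_{kj}] = [c_j, u_{kj}] = [b_{ij}, y_j] = [c_j, y_j] = 1,
\label{r2} \\
[u_{ij}, u_{kl}] = [v_{ij}, v_{kl}] = [a_i, v_{kj}] = 1, \label{r3} \\
u_{i1} \cdots u_{im} = a_i v_{i1} \cdots v_{im} . \label{r4}
\end{gather}
For a group word $w$ in $m$ letters, we abbreviate $w(a_1, \dots, a_m)$ to
$w(a)$ and $w(u_{1j}, \dots, u_{mj})$ to $w(u_j)$, and similarly for the other
families of letters.

\begin{Lem1}
If elements of a group satisfy relations $(\ref{r1})$--$(\ref{r4})$, then the
subgroup $\langle a_1, \dots, a_m \rangle$ has exponent $n$.
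\end{Lem1}

{\em Proof.} Fix a word $w$ and put $d_{ij} = b_{ij} u_{ij}$. By (\ref{r1}),
every $x_k$ commutes with $d_{ij}$, and
$x_i^{\pm 1} c_j x_i^{\mp 1} = c_j d_{ij}^{\pm 1}$. Induction on the length of
$w$ gives
$$
w(x) \, c_j \, w(x)^{-1} = c_j w(d_j) = c_j w(b_j) w(u_j) ,
$$
the last equality being due to (\ref{r2}). The left side has trivial $n$th
power and, by (\ref{r2}), $w(u_j)$ commutes with $c_j w(b_j)$. Hence
$w(u_j)^n = (c_j w(b_j))^{-n}$. By (\ref{r2}) again, this element commutes with
$y_j$, so that
\begin{equation} \label{e5}
w(v_j)^n = y_j^{-1} w(u_j)^n y_j = w(u_j)^n .
\end{equation}
On the other hand, (\ref{r3}) and (\ref{r4}) give
$$
w(u_1) \cdots w(u_m) = w(a) \, w(v_1) \cdots w(v_m) ,
$$
where the factors on each side commute pairwise. Therefore
$$
w(u_1)^n \cdots w(u_m)^n = w(a)^n \, w(v_1)^n \cdots w(v_m)^n ,
$$
and (\ref{e5}) yields $w(a)^n = 1$. \qed
\smallskip

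The unrestricted wreath product $H \Wr B$ is the semidirect product of the
group $H^B$ of all functions $B \to H$ and the {\em top group} $B$, with the
action
$$
(g f g^{-1})(h) = f(hg) , \qquad f \in H^B, \ \ g, h \in B .
$$
If $H$ has exponent $e$ and $B$ has exponent $n$, then $H \Wr B$ has exponent
$en$, since its $n$th powers lie in $H^B$.

\begin{Lem2}
Let $B = \langle s_1, \dots, s_m \rangle$ be an infinite group of exponent $n$.
Then the group $(B \Wr B) \Wr B$, which has exponent $n^3$, contains elements
that satisfy $(\ref{r1})$--$(\ref{r4})$ and for which $s_i \mapsto a_i$ extends
to an embedding of $B$.
\end{Lem2}

{\em Proof.} Since $s_i^{-1} = s_i^{n-1}$, every element of $B$ is the value of
a positive word in $s_1, \dots, s_m$. The positive words whose prefixes have
pairwise distinct values form a finitely branching tree. This tree is infinite,
because it contains a shortest positive word for each element of $B$. By
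K\"onig's lemma, there are distinct elements $r_0 = 1, r_1, r_2, \dots$ of $B$
and indices $j(t) \in I$ with $r_{t+1} = r_t s_{j(t)}$ for all $t \ge 0$.
Setting $R_j = \{ r_t \; | \; j(t) = j \}$, we obtain two partitions of the ray
$R = \{ r_0, r_1, \dots \}$:
\begin{equation} \label{e6}
R = R_1 \sqcup \dots \sqcup R_m
  = \{ 1 \} \sqcup R_1 s_1 \sqcup \dots \sqcup R_m s_m .
\end{equation}

We first satisfy (\ref{r3}) and (\ref{r4}) in $P = B \Wr B$. For
$S \subseteq B$ and $g \in B$, let $\chi_S(g) \in B^B$ be the function equal to
$g$ on $S$ and to $1$ elsewhere. The map $\chi_S : B \to P$ is a homomorphism,
and it is injective if $S$ is nonempty. Put
$$
a_i = \chi_{\{1\}}(s_i), \qquad u_{ij} = \chi_{R_j}(s_i) ,
$$
and let $y_j$ be the element $s_j$ of the top group of $P$. Then
$s_i \mapsto a_i$ extends to an embedding, and
$v_{ij} = \chi_{R_j s_j}(s_i)$. Functions with disjoint supports commute, so
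(\ref{e6}) implies (\ref{r3}). It also shows that both sides of (\ref{r4}) are
equal to $\chi_R(s_i)$.

Now pass to $P \Wr B$ and identify $P$ with the subgroup of functions $B \to P$
that are trivial outside the point $1$. Let $x_i$ be the element $s_i$ of the
top group of $P \Wr B$, and define $c_j, b_{ij} \in P^B$ by
$$
c_j(h) = \chi_{R_j}(h), \qquad
b_{ij}(h) =
\begin{cases}
\chi_{R_j}(s_i) & \text{if } h \ne 1, \\
1 & \text{if } h = 1 .
\end{cases}
$$
These functions are trivial at the point $1$, so they centralize our copy of
$P$. This gives (\ref{r2}). The product $b_{ij} u_{ij}$ is the constant
function with value $\chi_{R_j}(s_i) = c_j(s_i)$, and hence commutes with every
$x_k$. Finally, $c_j : B \to P$ is a homomorphism, so for all $h \in B$ we have
$c_j(h)^n = 1$ and
$$
(x_i c_j x_i^{-1})(h) = c_j(h s_i) = c_j(h) \, c_j(s_i)
= (c_j b_{ij} u_{ij})(h) .
$$
Thus (\ref{r1}) holds as well. \qed
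\smallskip

To finish the proof, let $m = 2$ and let $B = B(2,n)$ have free generators
$s_1, s_2$. By (RB), the indices of the normal subgroups of finite index in $B$
are bounded, so one such subgroup $N$ has the largest index. Intersecting $N$
with any other, we see that $N$ is contained in all of them. By (NA), $N$ is
nontrivial. Choose a word $w_0$ with $1 \ne w_0(s_1, s_2) \in N$ and consider
the single quasiidentity in the letters of $\U$
\begin{equation} \label{e7}
\big( \, \text{the conjunction of (\ref{r1})--(\ref{r4})} \, \big)
\ \Rightarrow \ w_0(a_1, a_2) = 1 .
\end{equation}

Suppose that elements of a group $A \in \K$ satisfy its premise. By Lemma~1,
the subgroup $\langle a_1, a_2 \rangle$ of $A$ has exponent $n$. Hence it is
finite, and $s_i \mapsto a_i$ defines a homomorphism of $B$ onto it. The kernel
contains $N$, whence $w_0(a_1, a_2) = 1$. So (\ref{e7}) holds throughout
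$\qv\K$.

Let $G$ be the subgroup of $(B \Wr B) \Wr B$ generated by the finitely many
elements provided by Lemma~2. It has exponent $n^3$ and is infinite, as it
contains a copy of $B$. Its generators satisfy the premise of (\ref{e7}), while
$w_0(a_1, a_2) \ne 1$. Therefore $G \notin \qv\K$. \qed
\smallskip

Note that neither $G$ nor (\ref{e7}) depends on $\K$. If one wants the least
exponent to be exactly $n^3$, it suffices to take the direct product of $G$ and
a cyclic group of order $n^3$.

For odd $n \ge 1003$, and so in the whole range of \cite{I02c}, one can also
finish without the restricted Burnside problem. Adian and Lysenok \cite{AL92}
constructed, for each such $n$, an infinite group
$B = \langle s_1, s_2 \rangle$ in which every proper subgroup lies in a cyclic
subgroup of order $n$. This group is noncyclic and has exponent $n$. Its derived
subgroup has finite index and so equals $B$. Write $s_i = e_i(s_1, s_2)$, where
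the words $e_1, e_2$ are products of commutators. Add $a_i = e_i(a_1, a_2)$,
$i = 1, 2$, to the premise of (\ref{e7}) and change the conclusion to
$a_1 = 1$. In a group of $\K$, the new premise makes
$\langle a_1, a_2 \rangle$ a finite perfect group of odd order, by Lemma~1, and
such a group is trivial \cite{FT63}. By Lemma~2, the new quasiidentity fails in
a finitely generated subgroup of $(B \Wr B) \Wr B$ that contains $B$.

Lastly, Lemmas 1 and 2 put no restriction on $m$ or $n$, and (RB) is true for
even $n$ too (by \cite{Z91}, \cite{Z92}, \cite{HH56} and the classification of
finite simple groups). Our proof therefore gives the Theorem for every $n$ for
which some $B(m,n)$ is infinite. For any other $n$ the statement is false,
because $\K$ may then be the class of all groups. In particular, an input such
as (NA) cannot be avoided.

\end{document}
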